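\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\vol{\operatorname{vol}}
\def\dist{\operatorname{dist}}

\begin{document}

\title[A short proof of Freiman--Bilu]{Slices, Polar Bodies and a Short Proof of the Freiman--Bilu Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Green--Tao form of the Freiman--Bilu theorem. It assumes no version of Freiman's theorem and does not use the Brunn--Minkowski inequality.

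The bound also improves. For $0<\varepsilon\leq 1$, a finite set $A$ of doubling $K$ in a torsion-free abelian group lies in $K^{O(K^2)}/\varepsilon$ translates of a progression of dimension at most $\lfloor \log_2 K+\varepsilon\rfloor$ and size at most $|A|$.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite non-empty subset of a torsion-free abelian group, and let $\sigma[A] := |A+A|/|A|$ be its \emph{doubling constant}. Freiman's theorem \cite{freiman} says that if $\sigma[A]$ is bounded then $A$ is a dense subset of a progression of bounded dimension.

\begin{definition}[Boxes and progressions]
Write $[L] := \{0,\dots,L-1\}$. A \emph{box} is a set $[L_1]\times\dots\times[L_d]\subseteq\Z^d$, and the positive integers $L_i$ are its \emph{sides}. A \emph{progression} of \emph{dimension} $d$ and \emph{size} $L_1\cdots L_d$ in a group $G$ is a translate of the image of this box under a homomorphism $\Z^d\to G$. A progression of dimension $0$ is a point.
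\end{definition}

To contain a set of doubling $K$, a progression may need dimension about $K$. Freiman and Bilu \cite{bilu} discovered that dimension about $\log_2K$ is enough to capture a positive proportion of the set. Green \cite{green} made the proportion $\exp(-K^{O(1)})$, at the price of a constant factor in the dimension. Green and Tao \cite{green-tao} then proved the following theorem, with $\exp(CK^3\log^3K)/\varepsilon^{CK}$ as the number of translates. Throughout, $C$ stands for an absolute constant, not always the same one.

\begin{theorem}\label{main}
Let $G$ be a torsion-free abelian group, let $A\subseteq G$ be finite with $|A|\geq2$ and $\sigma[A]=K$, and let $0<\varepsilon\leq1$. Then $A$ is contained in the union of at most
\[ \exp(CK^2\log K)/\varepsilon \]
translates of a progression of dimension at most $\lfloor\log_2K+\varepsilon\rfloor$ and size at most $|A|$.
\end{theorem}

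Since $|A+A|\geq2|A|-1$, we have $K\geq3/2$. Thus constant factors may be absorbed into powers of $K$, and Theorem \ref{main} contains the result of Green and Tao for all $K$ and $\varepsilon$.

The proof in \cite{green-tao} starts from Chang's version of Freiman's theorem \cite{chang}, with a $2$-proper progression. Behind that result lie Ruzsa's modelling lemma, Bogolyubov's argument, Chang's spectral and covering lemmas, and a procedure for making progressions proper. Freiman's dimension lemma, the Brunn--Minkowski inequality and compressions are then used to bring the dimension down.

Our proof is direct. We quote just two classical results, Plünnecke--Ruzsa and Minkowski's second theorem, both of which are also ingredients of Chang's theorem.

\begin{proposition}[Pl\"unnecke, Ruzsa; see \cite{petridis} or \cite{tao-vu}]\label{plun}
If $\sigma[A]=K$ then $|A-A|\leq K^2|A|$, and some non-empty $X\subseteq A$ satisfies $|X+A+A|\leq K^2|X|$.
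\end{proposition}

\begin{proposition}[Minkowski's second theorem, basis form; see {\cite[Chapters V and VIII]{cassels}}]\label{mink}
For any norm on $\R^d$, with open unit ball $U$, the group $\Z^d$ has a basis $\xi_1,\dots,\xi_d$ with $\|\xi_1\|\cdots\|\xi_d\|\leq 2^d\,d!/\vol(U)$.
\end{proposition}

The idea is to redraw $A$ in a lattice $\Z^d$ in which all its Freiman homomorphisms are linear. The characters which are small on the whole of $A$ then come from the polar body of $A$. Parseval's identity shows that such characters are plentiful, so the polar body is large and $A$ fits in a small box. Finally, an induction on slices shows that about $\log_2 K$ sides of the box account for its size, up to a bounded factor.

\begin{remark}[Sources]
The closest earlier argument is that of Green and Ruzsa \cite{green-ruzsa} on rectification in $\Z/N\Z$. Lemma \ref{growth} and its proof are theirs. Lemma \ref{bohr} adapts their moment computation, for which they also refer to Schoen. They use it to find one character that is small on $A$, whereas we bound the measure of the set of all such characters. Universal models are standard (see Konyagin and Lev \cite{konyagin-lev} and \cite[Section 5.5]{tao-vu}), and lifting a short arc of the circle to the line goes back to Freiman. Lemma \ref{slice} is a one-set form of the compression method of \cite{freiman,bollobas-leader,green-tao}. What we believe to be new is the passage from the Green--Ruzsa argument to a box by way of the polar body, and the weighted count which replaces Brunn--Minkowski.
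\end{remark}

\begin{example}
The factor $1/\varepsilon$ cannot be improved. If $A=[N]$ and $\varepsilon=1/(2N)$ then $K=2(1-\varepsilon)<2^{1-\varepsilon}$, so the progression must be a point and $1/(2\varepsilon)$ translates are needed. We make no such claim about the dependence on $K$: deeper versions of Freiman's theorem, such as \cite{schoen}, have $K^{1+o(1)}$ in the exponent.
\end{example}

\section{A preliminary slicing lemma}

For $x\in\Z^d$, let $w(x)$ be the number of non-zero coordinates of $x$.

\begin{lemma}[Slicing]\label{slice}
If $A$ is a subset of a box $R\subseteq\Z^d$, then there is a set $E\subseteq R$ with $|E|=|A|$ and
\[ |A+A|\geq\sum_{x\in E}2^{w(x)}. \]
\end{lemma}

\begin{proof}
We induct on $d$, taking $E=A$ when $d=0$. Write $R=R'\times[L]$. For a finite set $Y\subseteq\Z^d$ and an integer $t\geq0$, let $Y_t$ be the set of $y\in\Z^{d-1}$ for which the line $\{y\}\times\Z$ contains more than $t$ points of $Y$. Then $Y_0\supseteq Y_1\supseteq\cdots$ and $|Y|=\sum_t|Y_t|$.

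Two sets of $t+1$ integers have at least $2t+1$ distinct sums. Hence $A_t+A_t$ is contained in $(A+A)_{2t}$, and so also in $(A+A)_{2t-1}$ if $t\geq1$. It follows that
\[ |A+A|\geq|A_0+A_0|+2\sum_{t=1}^{L-1}|A_t+A_t|. \]
Apply the inductive hypothesis to each $A_t\subseteq R'$ to get a set $E^{(t)}\subseteq R'$. Then $E:=\bigcup_{t\in[L]}E^{(t)}\times\{t\}$ is as required, since appending a non-zero coordinate doubles $2^{w}$.
\end{proof}

\begin{remark}
Lemma \ref{slice} at once gives the box inequality of \cite[Theorem 2.1]{green-tao}, though we shall not need it. If $R$ has sides $L_i$, then
\[ 2^d|A|-|A+A|\leq\sum_{x\in R}\big(2^d-2^{w(x)}\big)=\prod_i2L_i-\prod_i(2L_i-1). \]
\end{remark}

\section{Universal sets are dense in boxes}

\begin{definition}[Universal sets]
A map $f$ from $A$ to an abelian group is a \emph{Freiman homomorphism} if $f(a_1)+f(a_2)=f(a_3)+f(a_4)$ for all $a_i\in A$ with $a_1+a_2=a_3+a_4$. A finite set $A\subseteq\Z^d$ is \emph{universal} if it contains $0$, generates $\Z^d$, and every Freiman homomorphism $f:A\to\Z$ with $f(0)=0$ has the form $f(a)=m\cdot a$ for some $m\in\Z^d$.
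\end{definition}

In this section we establish the following substitute for Freiman's theorem.

\begin{theorem}\label{box}
Let $A\subseteq\Z^d$ be universal, with $|A|\geq2$ and $\sigma[A]=K$. Then $d\leq5K^2$, and after a change of basis of $\Z^d$ the set $A$ lies in a translate of a box $R$ whose sides are powers of two and which satisfies $|R|\leq K^{CK^2}|A|$.
\end{theorem}

We need two lemmas, neither of which uses universality. Write $nA$ for the $n$-fold sumset $A+\dots+A$.

\begin{lemma}[Polynomial growth \cite{green-ruzsa}]\label{growth}
If $\sigma[A]=K$ then $|nA|\leq n^{5K^2}|A|$ for all $n\geq2$.
\end{lemma}

\begin{proof}
Put $S:=A+A$ and $D:=A-A$, and take $X$ from Proposition \ref{plun}. Let $T\subseteq S$ be maximal subject to $|T+X|\geq\frac12|T||X|$. Since $|T+X|\leq K^2|X|$, we have $|T|\leq2K^2$.

By maximality, for each $s\in S$ more than half of $s+X$ lies in $T+X$. So for any $s,s'\in S$ there is an $x\in X$ such that $s+x$ and $s'+x$ both lie in $T+X$. Subtracting gives $2D=S-S\subseteq T-T+D$, and by induction
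\[ nD\subseteq(n-1)T-(n-1)T+D. \]
Now $|(n-1)T|\leq n^{|T|}$, as each element of $T$ is used between $0$ and $n-1$ times. Therefore $|nA|\leq|nD|\leq n^{4K^2}K^2|A|\leq n^{5K^2}|A|$.
\end{proof}

Let $\mu$ be the Haar probability measure on $\T^d:=\R^d/\Z^d$, and write $e(t):=e^{2\pi it}$.

\begin{lemma}[Many characters are small on $A$]\label{bohr}
Let $A\subseteq\Z^d$ be finite, with $0\in A$, $|A|\geq2$ and $\sigma[A]=K$. Then the set
\[ B:=\{\theta\in\T^d:\dist(\theta\cdot a,\Z)<\tfrac14\text{ for all }a\in A\} \]
satisfies $\mu(B)\geq K^{-CK^2}/|A|$.
\end{lemma}

\begin{proof}
Put $S:=A+A$ and $F(\theta):=|S|^{-1}\sum_{s\in S}e(\theta\cdot s)$. If $\theta\notin B$, then $|1+e(\theta\cdot a)|\leq\sqrt2$ for some $a\in A$. Both $A$ and $A+a$ lie in $S$, so $1_S$ is the sum of $\frac12(1_A+1_{A+a})$ and a non-negative function of total mass $|S|-|A|$. Hence
\[ |F(\theta)|\leq\frac{\frac{\sqrt2}{2}|A|+|S|-|A|}{|S|}\leq1-\frac1{4K}\qquad(\theta\notin B). \]

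The Fourier coefficients of $F^n$ sum to $1$ and are supported on $2nA$. By Parseval and Cauchy--Schwarz, $\int|F|^{2n}\,d\mu\geq1/|2nA|$. Also $|F|\leq1$ everywhere, and $\int|F|^2\,d\mu=1/|S|\leq1/|A|$. Using Lemma \ref{growth}, and integrating separately over $B$ and its complement, we get
\[ \frac{(2n)^{-5K^2}}{|A|}\leq\int|F|^{2n}\,d\mu\leq\mu(B)+\frac{e^{-(n-1)/(2K)}}{|A|}. \]
Take $n:=\lceil100K^4\rceil$. Then $(n-1)/(2K)\geq49K^3\geq5K^2\log(2n)+\log2$, so the last term is at most half the left-hand side. Thus $\mu(B)\geq\frac12(2n)^{-5K^2}/|A|\geq K^{-CK^2}/|A|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{box}]
Since $A$ contains $0$ and $d$ linearly independent vectors, $|(dn)A|\geq n^d$ for every $n$. Comparing this with Lemma \ref{growth} as $n\to\infty$ gives $d\leq5K^2$.

Define a norm on $\R^d$ by $\|\xi\|:=4\max_{a\in A}|\xi\cdot a|$. Its open unit ball $U$ is a dilate of the open polar body of $A\cup(-A)$. We claim that the image of $U$ in $\T^d$ contains $B$.

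Let $\theta\in\R^d$ represent a point of $B$, and for $a\in A$ let $f(a)$ be the integer nearest to $\theta\cdot a$. If $a_1+a_2=a_3+a_4$, then the integer $f(a_1)+f(a_2)-f(a_3)-f(a_4)$ is a sum of four rounding errors, each less than $\frac14$ in absolute value, and so it vanishes. Thus $f$ is a Freiman homomorphism with $f(0)=0$. By universality $f(a)=m\cdot a$ for some $m\in\Z^d$. Then $\theta-m\in U$, which proves the claim.

It follows that $\vol(U)\geq\mu(B)$. By Proposition \ref{mink}, Lemma \ref{bohr} and the bound on $d$, there is a basis $\xi_1,\dots,\xi_d$ of $\Z^d$ with
\[ \|\xi_1\|\cdots\|\xi_d\|\leq2^d\,d!/\mu(B)\leq K^{CK^2}|A|. \]
Use $\xi_1\cdot x,\dots,\xi_d\cdot x$ as new coordinates on $\Z^d$, and let $L_i$ be the power of two with $\frac12\|\xi_i\|<L_i\leq\|\xi_i\|$ (note that $\|\xi_i\|\geq4$). The $i$th coordinates of two points of $A$ differ by at most $\frac12\|\xi_i\|<L_i$, so $A$ lies in a translate of $[L_1]\times\dots\times[L_d]$.
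\end{proof}

\section{Proof of Theorem \ref{main}}

We first reduce to universal sets. Translate $A$ so that $0\in A$. Form the abelian group with a generator $\tilde a$ for each $a\in A$, subject to the relations $\tilde0=0$ and
\[ \tilde a_1+\tilde a_2=\tilde a_3+\tilde a_4\quad\text{whenever}\quad a_1+a_2=a_3+a_4, \]
and factor out its torsion subgroup. The result is a group $\Z^d$, generated by $\tilde A:=\{\tilde a:a\in A\}$. By construction, any Freiman homomorphism $f$ from $A$ to a torsion-free group, with $f(0)=0$, induces a homomorphism on $\Z^d$ sending $\tilde a$ to $f(a)$.

Applied to the inclusion $A\subseteq G$, this gives a homomorphism $\pi:\Z^d\to G$ with $\pi(\tilde a)=a$. The maps $a\mapsto\tilde a$ and $\pi|_{\tilde A}$ are mutually inverse Freiman homomorphisms, so $|\tilde A|=|A|$ and $\sigma[\tilde A]=K$. Applied to maps into $\Z$, it shows that $\tilde A$ is universal. As $\pi$ sends progressions to progressions of the same dimension and size, it is enough to cover $\tilde A$.

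By Theorem \ref{box}, we may therefore assume that
\[ A\subseteq R=[L_1]\times\dots\times[L_d],\qquad d\leq5K^2,\qquad|R|\leq K^{CK^2}|A|, \]
where $L_1\geq\dots\geq L_d$ are powers of two. Set $l:=\lfloor\log_2K+\varepsilon\rfloor$, $k:=\min(l,d)$ and
\[ Q:=[L_1]\times\dots\times[L_k]\times\{0\}^{d-k}. \]
At most $2^d|Q|$ points $x\in R$ have $w(x)\leq l$, because there are at most $2^d$ possible supports and each accounts for at most $|Q|$ points. Lemma \ref{slice} therefore gives
\[ K|A|\geq2^{l+1}\big(|A|-2^d|Q|\big). \]
Since $2^{l+1}\geq2^\varepsilon K$, we conclude that
\[ 2^d|Q|\geq(1-2^{-\varepsilon})|A|\geq\varepsilon|A|/2. \]

If $|Q|>|A|$, halve sides of $Q$ that exceed $1$, one at a time, until the size is at most $|A|$. In either case we obtain a box $P$ which is a progression of dimension $k\leq l$, with
\[ |A|\geq|P|\geq\min(|Q|,|A|/2)\geq2^{-d-1}\varepsilon|A|. \]
Each side of $P$ divides the corresponding side of $R$. So $R$, and with it $A$, is covered by
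\[ |R|/|P|\leq2^{d+1}K^{CK^2}/\varepsilon \]
translates of $P$. As $d\leq5K^2$, this proves the theorem. \qed

\end{document}
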